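\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\Kac}{\mathbf{K}_{\rm ac}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Gr}{\mbox{-}{\rm Gr}}
\newcommand{\Mod}{\mbox{-}{\rm Mod}}
\newcommand{\Inj}{\mbox{-}{\rm Inj}}
\newcommand{\Proj}{\mbox{-}{\rm Proj}}
\newcommand{\GProj}{\mbox{-}{\rm GProj}}
\newcommand{\sGProj}{\mbox{-}\underline{\rm GProj}}
\newcommand{\eqto}{\stackrel{\sim}{\longrightarrow}}

\begin{document}

\title[Acyclic complexes and Leavitt path algebras]{Acyclic complexes, Leavitt path algebras, and trivial extensions: a direct proof of the Chen--Yang theorem}
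\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Yang identified the homotopy category of acyclic complexes of injective, or of projective, modules over the radical square zero algebra of a finite quiver with the derived category of a Leavitt path algebra, and with a stable category of Gorenstein projective modules. We give a short proof which treats injectives and projectives together. One equivalence is the mapping cone of the identity, and the other takes the component of degree zero. Compact generation, dg endomorphism algebras and localization theory are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ and a finite quiver $Q$. Write $J$ for the arrow ideal of the path algebra $kQ$, and put $A=kQ/J^2$. The acyclic complexes of injective $A$-modules form a homotopy category $\Kac(A\Inj)$, the \emph{stable derived category} of \cite{Kra}. Its projective counterpart is written $\Kac(A\Proj)$. Chen and Yang \cite{CY} found two descriptions of each of these categories. Our purpose is to derive all four directly from the Cuntz--Krieger relations.

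The \emph{Leavitt path algebra} $L(Q)=\bigoplus_{n\in\mathbb Z}L(Q)^n$ of \cite{AA,AMP} gives rise to the trivial extensions $\Lambda^{\pm}(Q)=L(Q)^0\ltimes L(Q)^{\pm1}$. For a graded algebra $L$, let $\bD(L)$ be the derived category of differential graded (dg) modules over $L$ with zero differential. For an algebra $\Lambda$, let $\Lambda\sGProj$ be the stable category of all \emph{Gorenstein projective} $\Lambda$-modules \cite{EJ}. The superscript ``op'' denotes the opposite algebra or quiver.

We prove the Main Theorem of \cite{CY}, under the one-sided hypotheses of \cite[Theorems 6.1 and 6.2]{CY}.

\vskip 5pt
\noindent{\bf Main Theorem} (Chen--Yang){\bf .}\quad\emph{Let $Q$ be a finite quiver.
\begin{enumerate}
\item If $Q$ has no sinks, there are triangle equivalences
$$\Kac(kQ/J^2\Inj)\eqto\bD(L(Q)^{\rm op})\eqto\Lambda^+(Q)\sGProj.$$
\item If $Q$ has no sources, there are triangle equivalences
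$$\Kac(kQ/J^2\Proj)\eqto\bD(L(Q^{\rm op}))\eqto\Lambda^-(Q^{\rm op})\sGProj.$$
\end{enumerate}}
\vskip 5pt

We comment on the method, on earlier proofs, and on the ideas that we borrow.

(1) Let $L$ be the graded algebra in the middle. Represent an object of $\bD(L)$ by a dg module $M$ which is projective as a graded module. The corresponding acyclic complex has components $M^n\oplus M^{n-1}$; it is a shifted cone of ${\rm Id}_M$, on which the arrows map the first summand to the second. The corresponding Gorenstein projective module is $M^0$. The first functor is dense because minimal acyclic complexes come from graded $L$-modules. It is full because the required homotopy is a splitting of an extension of a projective $L$-module. The second functor is already an equivalence of abelian categories, by Dade's theorem on strongly graded rings.

(2) The proof in \cite{CY} uses the compact generation of $\bK(A\Inj)$, Koszul duality, graded universal localization, and the computation of two dg endomorphism algebras. Li \cite{Li1,Li2} approaches the left-hand equivalences through explicit compact generators, built from a basis of the Leavitt path algebra. They are the counterparts of our complex for $M=L$. Chen and Wang \cite{CW} extend the first equivalence in part (1) to quivers with admissible relations by means of dg localization, and the appendix by Keller and Wang gives another argument. For the singularity category, that is, for the compact objects, see also \cite{Sm,KY,Ch}. Our proof needs no theorem on compact generation or dg Morita theory, no basis of $L$, and no structure theory of $L^0$. Apart from textbook module theory, it uses only Dade's theorem and the three basic facts listed in Section 2.

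(3) The cone functor is a form of the classical Koszul functor \cite{BGS}. Reading minimal complexes over $A$ as quiver representations is an idea used by Bautista and Liu \cite{BL}. Shen \cite{Sh} does the same for ungraded differential projective modules, and his work is the closest antecedent of Section 4. The facts in Section 3 are known \cite{AB,Sm,Haz}. The proof of heredity there is the usual one for universal localizations; compare \cite[Chapter 4]{Sch} and \cite[Proposition 3.1]{CY}. Section 5 combines Dade's theorem with a graded version of the description of Gorenstein projective modules over dual numbers due to Ringel and Zhang \cite{RZ}; see also \cite{Wei}. We prove what we need of these results.

Sections 2 and 3 each contain one preparatory lemma. Section 4 treats acyclic complexes, and Section 5 treats Gorenstein projective modules. In Section 6 we deduce Main Theorem, and identify the composite equivalence as a restriction of scalars.

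All algebras are unital $k$-algebras, all modules are left modules, and all gradings are by $\mathbb Z$. Morphisms of graded modules have degree zero.

\section{Differential graded modules over hereditary algebras}

In this section, we fix a convenient model of the derived category.

Let $L$ be a graded algebra and $L\Gr$ its category of graded modules. A \emph{dg $L$-module} is a graded module $M$ with a linear map $d$ of degree $1$ such that $d^2=0$ and $d(ax)=(-1)^{|a|}a\,dx$. A graded module is regarded as a dg module with $d=0$. The translate $M[1]$ has components $M[1]^n=M^{n+1}$, with $d$ and the action of odd elements multiplied by $-1$. We write $\bC(L)$ for the abelian category of dg modules, $\bK(L)$ for the homotopy category, and $\Con(f)$ for the cone of $f$. A short exact sequence in $\bC(L)$ is \emph{graded split} if it splits in $L\Gr$.

We use the following standard facts; see \cite[Section I.2]{Hap} and \cite{Kel96} for the first, and \cite[Sections 2--4]{Kel} for the others.
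\begin{enumerate}
\item[(F1)] The stable category of a Frobenius category is triangulated. An exact functor between Frobenius categories that preserves projective objects induces a triangle functor.
\item[(F2)] With the graded split sequences, $\bC(L)$ is a Frobenius category. Its projective-injective objects are the contractible dg modules, and its stable category is $\bK(L)$. This applies in particular to complexes over an ordinary algebra.
\item[(F3)] Every dg module is quasi-isomorphic to one that is projective in $L\Gr$. If $\Hom_{\bK(L)}(M,-)$ vanishes on acyclic dg modules, then the natural map $\Hom_{\bK(L)}(M,-)\to\Hom_{\bD(L)}(M,-)$ is bijective.
\end{enumerate}

Let $\cP\subseteq\bC(L)$ consist of the dg modules that are projective in $L\Gr$. These objects form a triangulated subcategory $\underline{\cP}$ of $\bK(L)$. We call $L$ \emph{graded-hereditary} if subobjects of projective objects in $L\Gr$ are projective, or equivalently, if $\Ext^2_{L\Gr}$ vanishes.

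\begin{lem}\label{lem:model}
Assume that $L$ is graded-hereditary.
\begin{enumerate}
\item Each $M\in\cP$ lies in a triangle $P\to M\to P'\to P[1]$ in $\underline{\cP}$, where $P$ and $P'$ are graded projective modules with zero differential.
\item The canonical functor $\underline{\cP}\to\bD(L)$ is a triangle equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
Take $P={\rm Ker}\,d$ and $P'=M/P$. Both have zero differential. They are projective, since $P\subseteq M$ and $d$ embeds $P'$ in $M[1]$. Hence $0\to P\to M\to P'\to0$ is graded split, which gives (1).

Both $P$ and $P'$ are summands of direct sums of modules $L[n]$, and $\Hom_{\bK(L)}(L[n],N)=H^{-n}(N)$. By (1), $\Hom_{\bK(L)}(M,N)=0$ for acyclic $N$. Now (2) follows from (F3).
\end{proof}

\section{Leavitt path algebras}

In this section, we put the two parts of Main Theorem into a common notation and describe the graded modules involved.

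Paths are composed from right to left, so that $\alpha=e_{t(\alpha)}\alpha e_{s(\alpha)}$ for an arrow $\alpha$. The algebra $L(Q)$ is obtained from $kQ$ by adjoining a reversed arrow $\alpha^*$ for each arrow $\alpha$, subject to the \emph{Cuntz--Krieger relations}
$$\alpha\beta^*=\delta_{\alpha,\beta}\,e_{t(\alpha)},\qquad \sum_{s(\alpha)=i}\alpha^*\alpha=e_i\quad(i\mbox{ not a sink}).$$
It is graded by $|\alpha|=1$ and $|\alpha^*|=-1$. Exchanging $\alpha$ and $\alpha^*$ defines an anti-automorphism $(-)^*$ which reverses degrees.

We treat the following two cases simultaneously.
\begin{enumerate}
\item[(I)] $Q$ has no sinks, $\cX=A\Inj$, and $L$ is $L(Q)$ with its grading reversed. Then $(-)^*$ is an isomorphism $L(Q)^{\rm op}\simeq L$ of graded algebras.
\item[(P)] $Q$ has no sources, $\cX=A\Proj$, and $L=L(Q^{\rm op})$. For an arrow $\alpha$ of $Q$, we write $\alpha$ also for the element $(\alpha^{\rm op})^*\in e_{t(\alpha)}Le_{s(\alpha)}$.
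\end{enumerate}
From now on, $kQ$ is graded with its \emph{arrows in degree $-1$}. In both cases we have a homomorphism $kQ\to L$ of graded algebras. The trivial extension $\Lambda=L^0\ltimes L^{-1}$ equals $\Lambda^+(Q)$ in case (I) and $\Lambda^-(Q^{\rm op})$ in case (P).

Let $E=kQ_0$ and $V=kQ_1$ be the spans of the vertices and of the arrows. For $E$-modules $U$ and $W$, a \emph{pairing} is an $E$-linear map $V\otimes_EU\to W$, written $\alpha\otimes u\mapsto\alpha u$. Call it \emph{perfect} if the following map is bijective for every vertex $i$:
\begin{equation}\label{eq:perfect}
\begin{aligned}
&e_iU\longrightarrow\bigoplus_{s(\alpha)=i}e_{t(\alpha)}W, && u\mapsto(\alpha u)_\alpha, &&\mbox{in case (I)};\\
&\bigoplus_{t(\alpha)=i}e_{s(\alpha)}U\longrightarrow e_iW, && (u_\alpha)_\alpha\mapsto\textstyle\sum_\alpha\alpha u_\alpha, &&\mbox{in case (P)}.
\end{aligned}
\end{equation}
In other words, the pairing induces $U\simeq\Hom_E(V,W)$ in case (I), and $V\otimes_EU\simeq W$ in case (P).

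\begin{lem}\label{lem:Leavitt}
In both cases the following hold.
\begin{enumerate}
\item Restriction identifies $L\Gr$ with the full subcategory of $kQ\Gr$ formed by those $M$ for which all the pairings $V\otimes_EM^n\to M^{n-1}$ are perfect. This subcategory is closed under extensions.
\item $L$ is graded-hereditary.
\item $L$ is strongly graded, that is, $1\in L^{-1}L^1$ and $1\in L^1L^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The Cuntz--Krieger relations say exactly that the remaining generators of $L$, namely the $\alpha^*$ in case (I) and the $\alpha^{\rm op}$ in case (P), act as the components of inverses to the maps (\ref{eq:perfect}). Such inverses are unique, and $kQ$-linear maps commute with them. Closure under extensions follows from the five lemma.

(2) The algebra $kQ$ is graded-hereditary, by the standard projective resolution
$$0\to kQ\otimes_EV\otimes_EN\to kQ\otimes_EN\to N\to0.$$
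By (1), $\Ext^1_{L\Gr}(N,-)$ is a restriction of $\Ext^1_{kQ\Gr}(N,-)$, so it preserves epimorphisms. Embed $M$ in an injective object $I$ of $L\Gr$. Then $\Ext^2_{L\Gr}(N,M)\simeq\Ext^1_{L\Gr}(N,I/M)$ is a quotient of $\Ext^1_{L\Gr}(N,I)=0$.

(3) It suffices to consider $L(Q)$ for $Q$ without sinks. Iterating the second relation gives $1=\sum_pp^*p$, where $p$ runs over the paths of any fixed length $n$. Taking $n=1$ shows that $1\in L(Q)^{-1}L(Q)^1$. For $n=|Q_0|$, each $p$ contains a cycle, so some path $q$ of length $n+1$ ends at $t(p)$. Then $qq^*=e_{t(p)}$, and $p^*p=(p^*q)(q^*p)\in L(Q)^1L(Q)^{-1}$.
\end{proof}

\section{Acyclic complexes over algebras with radical square zero}

In this section, we construct an equivalence $\underline{\cP}\to\Kac(\cX)$, keeping the notation of Section 3.

\subsection{The cone functor}
For an $E$-module $U$ and an $A$-module $X$, set
$$\begin{array}{llll}
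F(U)=\Hom_E(A,U), & X'={\rm soc}\,X, & S(X)=X' & \mbox{in case (I)};\\[2pt]
F(U)=A\otimes_EU, & X'={\rm rad}\,X, & S(X)=X/X' & \mbox{in case (P)}.
\end{array}$$
Here ${\rm soc}\,X=\{x\mid Vx=0\}$ and ${\rm rad}\,X=VX$. In both cases $VX\subseteq X'$, $VX'=0$ and $SF(U)=U$.

The module $F(U)$ is the injective hull, respectively the projective cover, of the semisimple module $U$. Thus $\cX$ consists of the modules isomorphic to some $F(U)$, and a morphism $f$ in $\cX$ is invertible whenever $S(f)$ is. Since $A=E\oplus V$, the modules in $\cX$ are, up to isomorphism, precisely those of the form
\begin{equation}\label{eq:X}
X=U\oplus W,\qquad \alpha(u,w)=(0,\alpha u),
\end{equation}
for a perfect pairing $V\otimes_EU\to W$. For such a module, $X'=W$.

Given a dg $L$-module $M$, define
\begin{equation}\label{eq:Phi}
\Phi(M)^n=M^n\oplus M^{n-1},\quad \alpha(x,y)=(0,\alpha x),\quad d(x,y)=(dx,\,x-dy).
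\end{equation}
Each $\Phi(M)^n$ lies in $\cX$, by (\ref{eq:X}) and Lemma \ref{lem:Leavitt}(1). The map $d$ has square zero, and it is $A$-linear because $d\alpha=-\alpha d$ on $M$. The complex $\Phi(M)$ is acyclic, since $(x,y)\mapsto(y,0)$ is a $k$-linear contraction. On morphisms, put $\Phi(f)=f\oplus f$.

\begin{lem}\label{lem:functor}
The functor $\Phi$ takes every short exact sequence in $\bC(L)$ to a degreewise split one. It induces a triangle functor $\bK(L)\to\Kac(\cX)$.
\end{lem}

\begin{proof}
The functor is exact, and short exact sequences with terms in $\cX$ split. If $h$ is a contraction of the dg module $M$, then $h\alpha=-\alpha h$, and $(x,y)\mapsto(hx,-hy)$ is an $A$-linear contraction of $\Phi(M)$. Apply (F1) and (F2).
\end{proof}

\subsection{Objects and morphisms}
In the next two lemmas, $\Phi$ is applied only to modules with zero differential. The differential in (\ref{eq:Phi}) is then $(x,y)\mapsto(0,x)$.

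\begin{lem}\label{lem:objects}
Every $X\in\Kac(\cX)$ is isomorphic to $\Phi(M)$ for some graded $L$-module $M$.
\end{lem}

\begin{proof}
We first make the usual reduction to a minimal complex. As $E$ is semisimple, we can write $S(X^n)=B^n\oplus U^n\oplus H^n$, where $S(d)$ kills $B^n\oplus H^n$ and maps $U^n$ isomorphically onto $B^{n+1}$. By injectivity in case (I) and projectivity in case (P), the inclusions of $U^n$ and $H^n$ are induced by morphisms $u^n\colon F(U^n)\to X^n$ and $v^n\colon F(H^n)\to X^n$. The morphism
$$(du^{n-1},u^n,v^n)\colon F(U^{n-1})\oplus F(U^n)\oplus F(H^n)\longrightarrow X^n$$
is invertible, because its image under $S$ is. The first two summands form a contractible subcomplex which is degreewise a direct summand. Factoring it out, we may assume that $S(d)=0$.

In case (I) this says that $d(X')=0$, whence $V\,dX=d(VX)=0$. In case (P) it says that $dX\subseteq X'$, whence $d(X')=V\,dX=0$. So in both cases
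$${\rm Im}\,d\subseteq X'\subseteq{\rm Ker}\,d,$$
and acyclicity forces equality.

Choose decompositions $X^n=M^n\oplus(X^n)'$ of $E$-modules. Then $d\colon M^{n-1}\to(X^n)'$ is bijective. For $x\in M^n$, define $\alpha\cdot x\in M^{n-1}$ by $d(\alpha\cdot x)=\alpha x$. This pairing is isomorphic to $V\otimes_EX^n/(X^n)'\to(X^n)'$, which is perfect by (\ref{eq:X}). By Lemma \ref{lem:Leavitt}(1), $M=\bigoplus_nM^n$ is a graded $L$-module. The map $(x,y)\mapsto x+dy$ is an isomorphism $\Phi(M)\to X$ of complexes of $A$-modules.
\end{proof}

\begin{lem}\label{lem:morphisms}
Let $P$ and $M$ be graded $L$-modules with $P$ projective. Then $\Phi$ induces a bijection
$$\Hom_{\bK(L)}(P,M)=\Hom_{L\Gr}(P,M)\longrightarrow\Hom_{\Kac(\cX)}(\Phi(P),\Phi(M)).$$
\end{lem}

\begin{proof}
Homomorphisms preserve socles and radicals. Hence the $A$-linear maps $g\colon\Phi(P)\to\Phi(M)$ of degree $r$ are exactly the maps
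$$g=[a,b,c]\colon(x,y)\longmapsto(ax,\;bx+cy),$$
where $a,b,c\colon P\to M$ are $E$-linear of degrees $r$, $r-1$, $r$, and $c\alpha=\alpha a$ for every arrow $\alpha$. We have $dg=[0,a,0]$ and $gd=[0,c,0]$. This has two consequences.
\begin{itemize}
\item The chain maps are the $[a,b,a]=\Phi(a)+[0,b,0]$, where $a$ lies in $\Hom_{kQ\Gr}(P,M)=\Hom_{L\Gr}(P,M)$ and $b$ is any $E$-linear map of degree $-1$.
\item The null-homotopic maps are the $[0,p+q,0]$, where $p$ and $q$ are $E$-linear of degree $-1$ and $q\alpha=\alpha p$ for every $\alpha$.
\end{itemize}
Injectivity follows. For surjectivity, we must write each $b$ as such a sum $p+q$.

Define a graded $kQ$-module $N$ by
$$N^n=P^n\oplus M^{n-1},\qquad\alpha(x,m)=(\alpha x,\;\alpha bx-\alpha m).$$
It sits in an exact sequence $0\to M[-1]\to N\to P\to0$. By Lemma \ref{lem:Leavitt}(1), this is a sequence in $L\Gr$, so it splits. Write a section as $x\mapsto(x,qx)$. It commutes with the arrows, which means that $q\alpha=\alpha(b-q)$. Take $p=b-q$.
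\end{proof}

\begin{prop}\label{prop:acyclic}
The functor $\Phi\colon\underline{\cP}\to\Kac(\cX)$ is a triangle equivalence.
\end{prop}

\begin{proof}
By Lemma \ref{lem:morphisms}, $\Phi$ is fully faithful on graded projective modules with zero differential, and this class is closed under $[\pm1]$. Since $L$ is graded-hereditary, we have the triangles of Lemma \ref{lem:model}(1). The five lemma, applied once in each variable, shows that $\Phi$ is fully faithful on $\underline{\cP}$.

A graded $L$-module $M$ has a projective resolution $0\to P_1\stackrel{f}\to P_0\to M\to0$. By Lemma \ref{lem:functor}, both $\Phi(M)$ and $\Phi(\Con(f))$ are cones of $\Phi(f)$ in $\Kac(\cX)$, so they are isomorphic. As $\Con(f)\in\cP$, Lemma \ref{lem:objects} shows that $\Phi$ is dense.
\end{proof}

\section{Gorenstein projective modules over trivial extensions}

In this section, we identify the modules over a trivial extension with dg modules.

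Let $L$ be a graded algebra. The trivial extension $\Lambda=L^0\ltimes L^{-1}$ has the product $(a,b)(a',b')=(aa',ab'+ba')$. A complex of projective $\Lambda$-modules is \emph{totally acyclic} if it is acyclic and remains so under $\Hom_\Lambda(-,P)$ for all projective $P$. The Gorenstein projective modules are the cocycle modules of such complexes. With the short exact sequences of modules, they form a Frobenius category $\Lambda\GProj$, whose stable category is $\Lambda\sGProj$. The same definition gives Gorenstein projective objects in the abelian category $\bC(L)$.

Dade's theorem \cite[Theorem 2.8]{Dade} states that for a strongly graded algebra $\Gamma$, the functor $\Gamma\Gr\to\Gamma^0\Mod$, $M\mapsto M^0$, is an equivalence, with quasi-inverse $\Gamma\otimes_{\Gamma^0}-$.

\begin{prop}\label{prop:GP}
Let $L$ be strongly graded and graded-hereditary. Then $M\mapsto M^0$, with the action $(a,b)x=ax+b\,dx$, is an equivalence $\bC(L)\to\Lambda\Mod$. It induces a triangle equivalence $\underline{\cP}\to\Lambda\sGProj$.
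\end{prop}

\begin{proof}
Consider the graded algebra $\Gamma=L\oplus L\partial$, where $|\partial|=1$, $\partial^2=0$ and $\partial a=(-1)^{|a|}a\partial$. By definition, $\bC(L)=\Gamma\Gr$. The algebra $\Gamma$ is strongly graded because $L$ is, and $\Gamma^0=L^0\oplus L^{-1}\partial\simeq\Lambda$. Dade's theorem gives the first assertion.

The projective objects of the abelian category $\bC(L)$ are exactly the contractible objects of $\cP$. Indeed, $\Gamma$ is free over $L$ on $1$ and $\partial=d(1)$, so it is contractible and lies in $\cP$. The same then holds for all projective graded $\Gamma$-modules. Conversely, an epimorphism onto a contractible object of $\cP$ is graded split, and hence split by (F2).

All short exact sequences with terms in $\cP$ are graded split. For $M\in\cP$, they include the sequences
\begin{equation}\label{eq:cone}
0\longrightarrow M[n]\longrightarrow\Con({\rm Id}_{M[n]})\longrightarrow M[n+1]\longrightarrow0,\qquad n\in\mathbb Z,
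\end{equation}
whose middle terms are contractible and thus projective. By (F2), $\cP$ is a Frobenius category with stable category $\underline{\cP}$.

If $P$ is projective in $\bC(L)$, then it is contractible, so $\Hom_{\bC(L)}(-,P)$ is exact on (\ref{eq:cone}) by (F2). Splicing these sequences shows that each $M\in\cP$ is Gorenstein projective. Conversely, a Gorenstein projective object embeds in a projective one, and therefore lies in $\cP$ by heredity. So $M\mapsto M^0$ restricts to an equivalence $\cP\to\Lambda\GProj$ of exact categories. The second assertion follows by (F1).
\end{proof}

\section{Proof of Main Theorem}

In this section, $L$, $\cX$ and $\Lambda$ are as in Section 3.

\begin{proof}[Proof of Main Theorem]
By Lemma \ref{lem:Leavitt}, $L$ is graded-hereditary and strongly graded. Proposition \ref{prop:acyclic}, Lemma \ref{lem:model}(2) and Proposition \ref{prop:GP} show that $\underline{\cP}$ is triangle equivalent to each of
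$$\Kac(\cX),\qquad\bD(L),\qquad\Lambda\sGProj.$$
In case (I) we have $\cX=A\Inj$, $L\simeq L(Q)^{\rm op}$ and $\Lambda=\Lambda^+(Q)$, which proves (1). In case (P) we have $\cX=A\Proj$, $L=L(Q^{\rm op})$ and $\Lambda=\Lambda^-(Q^{\rm op})$, which proves (2).
\end{proof}

We end with a by-product of the explicit formulas. There is an algebra homomorphism $A\to\Lambda$ with $e_i\mapsto(e_i,0)$ and $\alpha\mapsto(0,\alpha)$. Let $\bK_{\rm tac}(\Lambda\Proj)$ be the homotopy category of totally acyclic complexes. The cocycle functor $Z^1\colon\bK_{\rm tac}(\Lambda\Proj)\to\Lambda\sGProj$ is an equivalence, by the dual of \cite[Proposition 7.2]{Kra}.

\begin{prop}
Restriction of scalars along $A\to\Lambda$ is a triangle equivalence $\bK_{\rm tac}(\Lambda\Proj)\to\Kac(\cX)$. Under $Z^1$, it corresponds to the equivalence between $\Lambda\sGProj$ and $\Kac(\cX)$ obtained above.
\end{prop}

\begin{proof}
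As an $A$-module, $\Lambda=\Phi(L)^0$ lies in $\cX$, which is closed under direct sums and summands. So restriction is a well-defined triangle functor.

For $M\in\cP$, the rule $(a,b)(x,y)=(ax,ay+bx)$ turns $\Phi(M)$ into a complex $\widetilde\Phi(M)$ of $\Lambda$-modules, compatibly with morphisms and contractions. By Dade's theorem for $L$, the $L^0$-module $M^n$ is projective and $\widetilde\Phi(M)^n\simeq\Lambda\otimes_{L^0}M^n$. The map $y\mapsto(dy,y)$ identifies the $\Gamma^0$-module $M^n$ with $Z^{n+1}\widetilde\Phi(M)$. This module is Gorenstein projective, by Proposition \ref{prop:GP} applied to a degree shift of $M$. Hence $\Ext^1_\Lambda(Z^{n+1}\widetilde\Phi(M),P)=0$ for all projective $P$, and $\widetilde\Phi(M)$ is totally acyclic.

Since $Z^1\widetilde\Phi\simeq(-)^0$, the functor $\widetilde\Phi\colon\underline{\cP}\to\bK_{\rm tac}(\Lambda\Proj)$ is an equivalence. Its composite with restriction is the equivalence $\Phi$, and both claims follow.
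\end{proof}

\end{document}
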